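\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Counting Ehrhart quasipolynomials]{Counting Ehrhart quasipolynomials of rational polygons with any number of interior lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Ehrhart quasipolynomials of half-integral polygons with $i\ge1$ interior lattice points and count them. For every fixed denominator, we determine the order of growth of the number of Ehrhart quasipolynomials as $i\to\infty$. Along the way, we prove two conjectures of Bohnert and Springer.
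\end{abstract}

\maketitle

\section{Introduction}

A convex polygon $P\subseteq\R^2$ is \emph{$k$-rational} if $kP$ has integral vertices, and \emph{half-integral} if this holds for $k=2$. Its \emph{Ehrhart quasipolynomial} counts the lattice points in the dilations $tP$. We write $E(k,i)$ for the number of distinct Ehrhart quasipolynomials of $k$-rational polygons with $i\ge1$ interior lattice points. This number is finite by Lagarias and Ziegler \cite{LZ91}, and Scott's inequality \cite{Sco76} gives $E(1,i)=2i+4$ for $i\ge2$. Bohnert and Springer \cite[Theorem 1.1, Classification 6.7]{BS24a} computed $E(k,i)$ for $k=2,3,4,5$ up to $i=16,5,2,1$ respectively, by listing all polygons.

In this article, we remove the bound on $i$. We obtain the exact number for $k=2$ and the order of growth for every $k$.

\begin{thm}\label{thm:count}
For $i\ge4$, $i\neq6$, we have
\[
E(2,i)\ =\ \tfrac92i^3+45i^2+\tfrac{283}2i+99+T(i),
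\]
and for $i=6$ the number is larger by one. Here $T(i)$ is the contribution of the triangles with only three half-integral boundary points, given by Proposition~\ref{prp:triangles}. It is unbounded and $O(i^{2/3})$, so no quasipolynomial agrees with $E(2,i)$ for all large $i$. Moreover, for all $i\ge2$, exactly
\[
\tfrac92i^3+36i^2+\tfrac{175}2i+53
\]
of the $E(2,i)$ quasipolynomials belong to polygons with at least two boundary lattice points.
\end{thm}

The last assertion is \cite[Conjecture 6.8]{BS24a}. Both counts come from an analogue of Scott's theorem. For a half-integral polygon $P$, let $i,b$ be the numbers of interior and boundary lattice points of $P$, and let $I,B$ be those of $2P$. Knowing $(i,b,I,B)$ is equivalent to knowing the Ehrhart quasipolynomial. We set
\[
x:=B-2b,\qquad y:=I-3i-b+2,\qquad z:=6i+6-I-x,
\]
so that $b+x+y+z=3i+8$.

\begin{thm}\label{thm:class}
Let $i\ge1$, $b\ge0$, $B\ge4$ and $I$ be integers. There is a half-integral polygon with these invariants if and only if $x\ge0$ and one of the following holds.
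\begin{enumerate}[\upshape(A)]
\item $y,z\ge0$, \ $x+z\ge2$, \ $y+z\ge2$, \ $b+y+2z\ge4$ and $(b,x,z)\ne(2,0,2)$.
\item $z=-1$, \ $4\le x\le6$ and $b\le2i+10-2x$.
\item $(b,x,z)=(2i+4,0,1)$.
\item $2i-1+b\le I\le2i+1$ and $x\le4i+4$, with $x=4i+4$ if $(b,I)=(0,2i+1)$.
\item $i\ge4$, \ $b=0$, \ $I=3i-3$ and $x\le2i+8$.
\item $(i,b,I,x)$ is $(6,0,15,21)$, $(1,5,6,5)$, $(1,4,6,6)$, or $(1,b,10,3)$ with $1\le b\le6$.
\end{enumerate}
\end{thm}

For general $k$, let $\tau(k)$ be the number of divisors of $k$ and set
\[
m:=\lfloor k/2\rfloor,\qquad d:=\lfloor(k-1)/2\rfloor,\qquad s:=\tau(k)+d-m-4.
\]
The symbol $\asymp$ means equality up to factors bounded in terms of $k$.

\begin{thm}\label{thm:growth}
As $i\to\infty$, we have
\[
E(2,i)\asymp E(3,i)\asymp i^3,\qquad E(4,i)\asymp i^4,\qquad E(5,i)\asymp i^4\log i,
\]
and for every $k\ge6$,
\[
E(k,i)\ \asymp\ i^{\,m+2+d/3}\cdot
\begin{cases}i^{s/3},&s<0,\\ \log i,&s=0,\\ i^{s/2},&s>0.\end{cases}
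\]
For instance, $E(6,i)\asymp E(7,i)\asymp i^{16/3}$.
\end{thm}

The classification of Ehrhart quasipolynomials of half-integral polygons was started by Herrmann \cite{Her10}. Hamm, Hofscheier and Kasprzyk \cite{HHK24} settled the case $i=0$. For $i\ge1$ they gave necessary conditions, among them $z\ge-1$ with at most finitely many exceptions. Our classification shows that there are none. Bohnert and Springer \cite{BS24b} proved sharp bounds for $b$ and for the area, and derived bounds for the Ehrhart coefficients. Bohnert \cite{Boh24} determined the half-integral Ehrhart quasipolynomials that are polynomials; for polynomials and arbitrary denominator, see \cite{MM17,Lis26}. We are not aware of earlier results on the order of growth of $E(k,i)$ for $k\ge3$.

The main theorem of \cite{BS24a} also lists the numbers of polygons and of maximal polygons. We treat these only in one case: Proposition~\ref{prp:collinear} confirms the formula in \cite[Conjecture 3.7]{BS24a} for collinear interior lattice points. Computer results enter in two places. That proposition uses the values computed in \cite{BS24a}, and the completeness of our lists for $i\le4$ uses the four numbers $E(2,1),\dots,E(2,4)$ found there.

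Section~\ref{sec:pre} collects the tools. Sections~\ref{sec:strip} and~\ref{sec:wide} treat half-integral polygons with collinear and with non-collinear interior lattice points. In Section~\ref{sec:triangles}, we deal with $B=3$ and prove Theorems~\ref{thm:count} and~\ref{thm:class}. Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:growth}.

\section{Prerequisites for counting Ehrhart quasipolynomials}\label{sec:pre}

Polygons are convex and two-dimensional. We write $i(P)$, $b(P)$ and $l(P)$ for the numbers of interior, boundary and all lattice points, and $P^\circ$ for the interior. Coordinates are denoted by $(X,Y)$. \emph{Row $r$} is the line $Y=r$, and $\ell(r)$ is the length of its intersection with the polygon at hand. A \emph{shearing} is a map $(X,Y)\mapsto(X+jY,Y)$ with $j\in\Z$.

A $k$-rational polygon $P$ of area $A$ has
\[
\ehr_P(t)=l(tP)=At^2+c_1(t)t+c_2(t)
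\]
with $k$-periodic $c_1,c_2$. Here $c_2(0)=1$, and $\ehr_P(-t)=i(tP)$ for $t\ge1$, see \cite{BR15}. For $k=2$, the quasipolynomial is therefore determined by its values at $\pm1,\pm2$, that is, by $(i,b,I,B)$. If $i(P)\ge1$, then $A=O(i(P))$ with a constant depending only on $k$, see \cite{Pik01,Boh23}.

\subsection{Lattice width}
The \emph{lattice width} of a polygon is the minimal length of its image under a non-zero integral linear form. Its \emph{normalized volume} is twice its area. The following is standard.

\begin{lemma}\label{lem:box}
Let $Q$ be a lattice polygon of normalized volume $V$ and lattice width $w$. After a linear unimodular transformation, $Q$ has height $w$ and horizontal extent at most $4V/w$. In particular, $w^2\le4V$.
\end{lemma}

\begin{proof}
Make the height equal to $w$. After a shearing, the $X$-coordinates of a highest and a lowest point differ by at most $w/2$. Every point of $Q$ has horizontal distance at most $V/w$ from the segment joining them. So the horizontal extent lies between $w$ and $w/2+2V/w$, which gives both claims.
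\end{proof}

\subsection{Even points and weights}
In place of a half-integral polygon $P$, we work with the lattice polygon $Q=2P$, up to linear unimodular maps and translations by $2\Z^2$. The points of $2\Z^2$ are called \emph{even}. Then $i$ and $b$ count the interior and boundary even points of $Q$. No two consecutive boundary lattice points are even, so $x$ is the number of primitive boundary segments without an even endpoint. In particular, $x\ge0$.

For an arbitrary polygon $C$, we give \emph{weight} $-1$ to its even boundary points and weight $1$ to its other lattice points. The total weight of $Q$ is
\[
\omega(Q)=I+B-2b=6i+6-z.
\]
We write $\omega_r$ for the weight of row $r$, and $i_r$ for the number of interior even points in it. A line through two even points is called \emph{empty} if it contains no even point of $C^\circ$.

\begin{lemma}\label{lem:lines}
A union of $\rho$ empty lines has weight at most $\rho$.
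\end{lemma}

\begin{proof}
The weights alternate along an empty line. So its weight is at most $1-\nu$, where $\nu$ is the number of even points among the first and last lattice point of $C$ on it. An even boundary point lying on $\mu$ of the lines is first or last on at least $\mu-1$ of them, as otherwise it would be interior. This makes up for counting it $\mu$ times when we add the weights of the lines.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $C$ be a polygon.
\begin{enumerate}[\upshape(i)]
\item If $r$ is even and $C$ meets rows $r\pm1$, then $\omega_{r-1}+\omega_r+\omega_{r+1}\le6i_r+5$.
\item If $C$ meets rows $-1$ and $3$, then $\omega_{-1}+\dots+\omega_3\le5(i_0+i_2)+7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ meet row $r$ in $[-g(r),f(r)]$. Set $F(r):=\lfloor f(r)\rfloor$ for odd $r$ and $F(r):=2\lceil f(r)/2\rceil$ for even $r$. For even $r$, let $e_r=1$ if $f(r)=F(r)$ and $e_r=0$ otherwise. Define $G$ and $e'_r$ likewise from $g$. For odd $r$ we have $\omega_r=F(r)+G(r)+1$. For even rows meeting $C^\circ$, we have
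\[
F(r)+G(r)=2i_r+2,\qquad \omega_r\le2i_r+1-e_r-e_r'.
\]
Concavity of $f$ gives, for even $r\le r'$,
\begin{equation}\label{eq:pair}
F(r-1)+F(r'+1)\ \le\ F(r)+F(r')-1+e_re_{r'}.
\end{equation}
Taking $r=r'$ and adding the same inequality for $G$ gives (i). For (ii), add \eqref{eq:pair} for $(r,r')=(0,0),(2,2),(0,2)$, divide by two and round down. As $F(0)$ and $F(2)$ are even, this yields
\[
F(-1)+F(1)+F(3)\ \le\ \tfrac32\bigl(F(0)+F(2)\bigr)-2+e_0+e_2.
\]
Together with the same inequality for $G$, we get (ii).
\end{proof}

\begin{lemma}\label{lem:spike}
Let $C$ be a polygon with $(0,0),(2\lambda,0)\in C^\circ$ for an integer $\lambda\ge1$, and suppose that row $-2$ is empty. If $C$ contains a lattice point $p=(a,-h)$ with $h\ge3$, then $\lambda=1$, and $p=(1,-h)$ after a shearing. In these coordinates, every $(X,Y)\in C^\circ$ with $Y\ge0$ satisfies
\[
(h-2)\,|X-1|\ <\ Y+h.
\]
\end{lemma}

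\begin{proof}
The triangle $\conv((0,0),(2\lambda,0),p)$ meets row $-2$ in the interval $\frac2h[a,a+\lambda(h-2)]$, which lies in $C^\circ$. So none of $a,\dots,a+\lambda(h-2)$ is divisible by $h$. This forces $\lambda=1$ and $a\equiv1\bmod h$. For $a=1$, the segment from $p$ to $(X,Y)$ has to cross row $-2$ strictly between $0$ and $2$. This is the stated inequality.
\end{proof}

\section{Half-integral polygons with collinear interior lattice points}\label{sec:strip}

We split the boundary of $Q$ into a left and a right side and express the invariants as sums over the two sides. This produces the cases (A) to (D).

\begin{con}\label{cns:sides}
Let $h,h'\in\{1,2\}$. A \emph{side} on $[-h',h]$ is a concave piecewise linear function $f$ with $-2<f(0)\le0$, whose graph has integral vertices and endpoints. For sides $f,g$ and $i\ge1$, set $\ell(Y):=2i+2+f(Y)+g(Y)$. If $\ell(-h')\ge0$ and $\ell(h)\ge0$, we obtain a lattice polygon
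\[
Q(f,g):=\{(X,Y)\mid -h'\le Y\le h,\ -g(Y)\le X\le2i+2+f(Y)\}
\]
with interior even points $(2,0),\dots,(2i,0)$. Let $e(f)=1$ if $f(0)=0$ and $e(f)=0$ otherwise. Let $\xi(f)$ be the number of primitive segments on the graph of $f$ without an even endpoint. To \emph{shear} $f$ means to add $jY$ with $j\in\Z$. In this section, $\sum$ without a range denotes the sum over the two sides.
\end{con}

By Lemma~\ref{lem:spike}, every $Q$ with $i\ge3$ collinear interior even points is equivalent to some $Q(f,g)$ on $[-1,1]$, $[-1,2]$ or $[-2,2]$; see also \cite[Proposition 3.5]{BS24a}. When we say that all tuples of one of the cases occur, we refer to those with $b,x\ge0$ and $B\ge4$.

\begin{prop}\label{prp:11}
Every $Q(f,g)$ on $[-1,1]$ satisfies \textup{(D)}, and all tuples of \textup{(D)} occur.
\end{prop}

\begin{proof}
We have $f(0)=0,-\frac12,-1,-\frac32$ with $\xi(f)=0,1,2,1$ respectively. Moreover, $I=2i+1+\sum\lceil f(0)\rceil$, $b=\sum e(f)$ and
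\[
x=\ell(-1)+\ell(1)+\sum\xi(f)=4i+4+\sum\bigl(f(-1)+f(1)+\xi(f)\bigr).
\]
Each summand on the right is at most $2f(0)+\xi(f)\le0$, and it vanishes if $f(0)=-\frac12$. Since $(b,I)=(0,2i+1)$ means $f(0)=g(0)=-\frac12$, we get (D). The other five pairs $(b,I)$ arise from
\[
(f(0),g(0))=(0,0),\ (0,-\tfrac12),\ (0,-1),\ (-1,-\tfrac12),\ (-1,-1).
\]
Here $f$ can be bent arbitrarily at $0$. So $x$ takes all values from $0,1,2,3,4$ respectively up to $4i+4$.
\end{proof}

\begin{prop}\label{prp:12}
Every $Q(f,g)$ on $[-1,2]$ satisfies \textup{(A)}, and all tuples of \textup{(A)} occur.
\end{prop}

\begin{proof}
Let $\varepsilon\in\{0,1\}$ be the parity of $f(2)$, and set
\begin{gather*}
\beta:=e+\tfrac{1-\varepsilon}2,\qquad
\eta:=\lceil f(0)\rceil+\lceil f(1)\rceil-\lfloor f(2)/2\rfloor-e+1,\\
\zeta:=\tfrac52-f(-1)-\tfrac12f(2)-\beta-\xi-\eta.
\end{gather*}
These numbers do not change when $f$ is sheared. Counting row by row gives
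\[
I=4i+2+\sum\bigl(\lceil f(0)\rceil+\lceil f(1)\rceil\bigr),\qquad b=i+2+\sum\bigl(e+\lfloor f(2)/2\rfloor\bigr).
\]
Using $b+x+y+z=3i+8$, we obtain
\begin{equation}\label{eq:add}
b=\tfrac12\ell(2)+\sum\beta,\quad x=\ell(-1)+\sum\xi,\quad y=\sum\eta,\quad z=\sum\zeta.
\end{equation}
The next table lists all sides, sheared so that $f(-1)=\lceil f(0)\rceil$. Here $p,q\ge0$ are integers, and $*$ marks a non-integral value, at which $f$ is linear.
\[
\begin{array}{r|cccc|cccc}
&f(-1)&f(0)&f(1)&f(2)&\beta&\xi&\eta&\zeta\\\hline
1&0&0&-p&-2p-2q&3/2&0&q&p+1\\
2&0&0&-p&-1-2p-2q&1&1&q+1&p\\
3&-1&-1&-1-p&-2-2p-2q&1/2&2&q&p+2\\
4&-1&-1&-1-p&-1-2p-2q&0&3&q&p+1\\
5&0&0&*&-1-2p&1&0&1&p+1\\
6&-1&-1&*&-2-2p&1/2&1&0&p+3\\
7&0&*&-1&-2-2q&1/2&1&q+1&1\\
8&0&*&-1&-3-2q&0&2&q+2&0\\
9&-1&*&-2&-4-2q&1/2&1&q&4\\
10&-1&*&-2&-3-2q&0&2&q&3\\
11&0&*&*&-1&0&1&2&0\\
12&0&*&*&-2&1/2&0&1&2\\
13&-1&*&*&-2&1/2&0&0&4\\
14&-1&*&*&-3&0&1&0&4
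\end{array}
\]
Every side has $\eta,\zeta\ge0$, $\xi+\zeta\ge1$, $\eta+\zeta\ge1$ and $\beta+\eta+2\zeta\ge2$. This gives the inequalities in (A). If $(b,x,z)=(2,0,2)$, then both sides are of type~5. Hence $y=2$, contradicting $b+x+y+z\ge11$.

Conversely, let $(b,x,y,z)$ be integers with sum $3i+8$. Suppose that two sides satisfy $\sum\beta\le b$, $\sum\xi\le x$, $\sum\eta=y$ and $\sum\zeta=z$. Shear $f$ so that $\ell(-1)=x-\sum\xi$. The definition of $\zeta$ then gives $\frac12\ell(2)=b-\sum\beta\ge0$, so $Q(f,g)$ exists and realizes the tuple by \eqref{eq:add}. Thus each of the following pairs of types realizes all tuples that are componentwise at least the one shown.
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
1,1:&(3,0,0,2)&1,11:&(2,1,2,1)&4,13:&(1,3,0,5)\\
1,2:&(3,1,1,1)&1,4:&(2,3,0,2)&4,4:&(0,6,0,2)\\
2,2:&(2,2,2,0)&2,4:&(1,4,1,1)&4,11:&(0,4,2,1)\\
1,13:&(2,0,0,5)&2,11:&(1,2,3,0)&4,14:&(0,4,0,5)\\
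1,12:&(2,0,1,3)&3,13:&(1,2,0,6)
\end{array}
\]
In addition, the pair $(8,11)$ realizes all tuples with $b\ge0$, $x\ge3$, $y\ge4$, $z=0$. These pairs cover (A), because $b+x+y+z\ge11$ and $2b+x\ge4$. Indeed, for $z=0$ use $(2,2)$, $(2,11)$ or $(8,11)$. For $z\ge1$ we distinguish four cases.
\begin{itemize}
\item $b\ge3$. Use $(1,1)$ or $(1,2)$.
\item $b=2$. If $z\ge5$, use $(1,13)$. Otherwise $x+y\ge5$. Use $(1,12)$ if $x=0$, use $(1,11)$ if $x\ge1$ and $y\ge2$, and use $(1,4)$ or $(2,4)$ if $y\le1$.
\item $b=1$. If $y\ge3$, use $(2,11)$. Otherwise use $(3,13)$ if $x=2$, and $(4,13)$ if $x\ge3$ and $z\ge5$. What remains has $x\ge4$ and $y\ge1$, or $x\ge6$ and $y=0$. Use $(2,4)$ or $(4,4)$.
\item $b=0$. If $y\ge2$, use $(4,11)$. Otherwise $z\ge2$, and $(4,14)$ or $(4,4)$ applies.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prp:22}
For $i\ge5$, every $Q(f,g)$ on $[-2,2]$ satisfies \textup{(A)}, \textup{(B)} or \textup{(C)}. For $i\ge1$, all tuples of \textup{(B)} and \textup{(C)} occur.
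\end{prop}

\begin{proof}
We have $x=\sum\xi\le8$. Rows $\pm2$ are empty, so Lemmas~\ref{lem:lines} and~\ref{lem:rows}(i) give $z\ge-1$.

Suppose that $z=-1$. Then rows $\pm2$ have weight one and \eqref{eq:pair} is an equality for $r=r'=0$. So for each side, $f(\pm2)$ are odd and $\lfloor f(-1)\rfloor+\lfloor f(1)\rfloor=e-1$. It follows that
\[
b=2i+2+\sum\gamma,\qquad\text{where }\gamma:=e+\tfrac12\bigl(f(-2)+f(2)\bigr).
\]
If $e=1$, then $f$ vanishes on $[-1,1]$ after shearing, so $\xi=2$ and $\gamma\le0$. If $e=0$, then $-\frac12\le f(0)<0$ and $\gamma<0$. In this case $f$ is not linear, since $f(\pm2)$ are odd and $f(0)\notin\Z$. Hence one or both of $f(\pm1)$ are integers, and $\xi$ is $2$ or $3$ accordingly. If $\xi=3$, we may assume $f(-1)=0$ and $f(1)=-1$. Then $f(-2)\le-1$ and $f(2)\le-3$, so $\gamma\le-2$. In all cases $\xi\in\{2,3\}$ and $\gamma\le4-2\xi$, which gives (B).

Now let $z\ge0$, and let $b_r$ be the number of even boundary points in row $r$. Row $0$ has at least $2i-1+b_0$ interior lattice points. Row $\pm1$ has at least $i+b_{\pm2}-2$, since $\ell(\pm1)\ge\frac12(\ell(0)+\ell(\pm2))>i+b_{\pm2}-2$. So $y\ge i-3\ge2$. Also $b+y+z=3i+8-x\ge4$. Hence (A) can only fail if $x+z\le1$ or $(b,x,z)=(2,0,2)$. In both cases $I\ge6i+4$. We have
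\[
I=6i+3+\sum\bigl(\lceil f(-1)\rceil+\lceil f(0)\rceil+\lceil f(1)\rceil\bigr),
\]
and each summand is at most one because $f(-1)+f(1)\le2f(0)\le0$. If it equals one, then $-1<f(-1)<0<f(1)<1$ after shearing. So $f$ is linear on $[-2,0]$ and on $[0,2]$, with $f(-2)\ge-1$ and $f(2)\ge1$. Concavity forces $f=Y/2$.

If both sides are of this form, we get (C), which therefore occurs for all $i\ge1$. Otherwise $I=6i+4$, one side is of this form, and we have to exclude $(b,x)=(2,0)$. In that case $B=4$, and the only boundary lattice point off this side is even. So all vertices lie in even rows and $\ell(-2)+\ell(2)\le1$. The area is then $2\ell(0)+\ell(-2)+\ell(2)\le4i+5$, while Pick's formula gives $6i+5$.

To realize (B), consider the sides with the following values at $-2,\dots,2$:
\[
f_1=(-1,0,0,0,-1),\quad f_2=(-1,0,-\tfrac12,-1,-3),\quad f_3=(-1,0,-\tfrac13,-\tfrac23,-1).
\]
Write $\bar f(Y)=f(-Y)$. Whenever $f(\pm1)\in\Z$ and $\ell(\pm2)>0$, we may lower $f(\pm2)$ by two. This lowers $b$ by one and keeps $x$ and $z=-1$. For $x=4$, the pairs $(f_1,f_1)$ and $(f_3,\bar f_3)$ yield $2\le b\le2i+2$ and $0\le b\le2i$. For $x=5$, the pairs $(f_1,f_2)$ and $(f_2,f_3)$ yield $1\le b\le2i$ and $0\le b\le2i-1$. For $x=6$, the pair $(f_2,\bar f_2)$ yields $0\le b\le2i-2$.
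\end{proof}

The description by sides also settles \cite[Conjecture 3.7]{BS24a}. We will not need this later.

\begin{prop}\label{prp:collinear}
Up to affine unimodular equivalence, the number of half-integral polygons with $i\ge3$ collinear interior lattice points is
\begin{multline*}
\tfrac1{1260}(i+1)\bigl(512i^6+12\,928i^5+137\,740i^4+685\,145i^3\\
+1\,582\,743i^2+1\,665\,222i+710\,640\bigr).
\end{multline*}
\end{prop}

\begin{proof}
The formula is verified in \cite[Section 3]{BS24a} for $3\le i\le20$, hence for nine values of each parity. So it suffices to show that the number is a quasipolynomial in $i\ge3$ of period at most two and degree at most seven.

We have to count the $Q(f,g)$ up to shearings and the group of order four generated by $X\mapsto2i+2-X$ and $Y\mapsto-Y$. Let $p_r\ge0$ be the drop of the slope of $f$ at $r$, with $p_r=0$ at the endpoints. Then
\[
\frac{\ell(h)}h+\frac{\ell(-h')}{h'}+\sum\Bigl(p_0+\frac{p_1}2+\frac{p_{-1}}2\Bigr)=\Bigl(\frac1h+\frac1{h'}\Bigr)\bigl(2i+2+f(0)+g(0)\bigr).
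\]
Fix $h,h',f(0),g(0)$, all slopes modulo $\Z$, and the fractional parts of the eight summands on the left. There are finitely many such data, independent of $i$. The drops at non-integral points vanish. Up to shearing, the polygons with given data correspond to the integer parts of the other summands, and these are arbitrary non-negative integers subject to the equation.

The group permutes the data and the summands. So the number of fixed points of each group element is a finite sum of numbers of non-negative integral solutions of equations
\[
w_1n_1+\dots+w_rn_r=ci+c',\qquad r\le8,\quad w_j\in\{1,2\},\quad c,c'\in\Z.
\]
Here $ci+c'>-(w_1+\dots+w_r)$, because the right hand side of the first equation is positive. In this range, the number of solutions is a quasipolynomial of period at most two and degree less than $r$. Burnside's lemma finishes the proof.
\end{proof}

\section{Half-integral polygons with non-collinear interior lattice points}\label{sec:wide}

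In this section, $K:=\conv(P^\circ\cap\Z^2)$ is two-dimensional unless stated otherwise. We show that for $i\ge5$ such polygons stay within (A), apart from the cases (E) and (F). Recall that a lattice polygon without interior lattice points has lattice width one or is equivalent to $2\Delta$, where $\Delta$ is the standard triangle \cite[Section 4.1]{Koe91}.

\begin{prop}\label{prp:upper}
If $i\ge5$, then $z\ge2$. If in addition $Q$ has an even vertex, then $z\ge3$.
\end{prop}

\begin{proof}
Cut off a tiny corner at each even vertex of $Q$. The resulting polygon $C$ has the same interior lattice points and meets the same odd rows. The only lattice points it loses are the even vertices. So it suffices to prove $\omega(C)\le6i+4$.

\emph{Case 1: $K$ has lattice width one.} Let the interior even points lie in rows $0$ and $2$, with $i_0\ge i_2\ge1$. Then $i_0\ge3$, so $C$ has no lattice point below row $-2$ by Lemma~\ref{lem:spike}. If it has none above row $4$, then Lemmas~\ref{lem:lines} and~\ref{lem:rows}(ii) give $\omega(C)\le5i+9\le6i+4$. Otherwise $i_2\le2$ by Lemma~\ref{lem:spike}.

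Let $i_2=2$. A lattice point above row $5$ would force $i_0\le2$, by the inequality in Lemma~\ref{lem:spike} with $h\ge4$ and $Y=2$. Applying Lemma~\ref{lem:rows}(i) to $r=0$ and $r=4$, we get
\[
\omega(C)\le\omega_{-2}+(6i_0+5)+\omega_2+5\le6i_0+16=6i+4.
\]
Let $i_2=1$. Then $\ell(0)>6$ and $\ell(4)\le2$, so $C$ does not meet row $6$. We have $\omega_{-2}+\omega_4\le2$, $\omega_0\le2i-1$, $\omega_1+\omega_2+\omega_3\le11$ and $\omega_{-1}+\omega_5\le2\ell(2)+2\le10$. Hence $\omega(C)\le2i+22\le6i+4$.

\emph{Case 2: $i(K)\ge1$.} Let $v_1,\dots,v_\rho$ be the elements of the Hilbert bases of the outer normal cones of $K$, in cyclic order. Let $\lambda_j\ge0$ be the lattice length of the face of $K$ on which $v_j$ is maximal. By \cite[Sections 2.5, 2.6]{Ful93}, consecutive $v_j$ form lattice bases, and
\[
v_{j-1}+v_{j+1}=a_jv_j,\qquad\sum_j(3-a_j)=12,\qquad a_j\ge2\ \text{ if }\lambda_j=0.
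\]
Moving the lines with normals $v_{j-1},v_j,v_{j+1}$ outwards by one adds $2-a_j$ to the signed lattice length of the segment cut out on the middle one.

We claim that $\mu_j:=\lambda_j+a_j-2\ge0$. This is clear for $\lambda_j=0$. For $\lambda_j>0$, take a triangle spanned by a primitive segment of the edge and an interior lattice point of $K$. By Pick's formula, its lattice point closest to the edge but not on it has lattice distance one. This point is interior to $K$, which proves the claim. Consequently, moving all $\rho$ supporting lines of $K$ inwards by one gives a possibly degenerate lattice polygon in $K^\circ$ with side lengths $\mu_j$. Its lattice perimeter $b(K)+\rho-12$ is at most $2i(K)-2$. Thus
\begin{equation}\label{eq:coleman}
\rho\le2i(K)+10-b(K).
\end{equation}
This is a form of Coleman's inequality \cite{KO07}; for the argument with the number $12$, see \cite{HS09,Boh23}.

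Set $\lev_j(p):=\langle v_j,p\rangle-\max_{q\in2K}\langle v_j,q\rangle$, and let $M$ be the polygon on which all $\lev_j\le1$. Its $j$-th side has lattice length at most $\max(0,2\lambda_j+2-a_j)\le3\lambda_j$. The lattice points of $M\setminus2K$ lie on $\partial M$. Counting them along half-open sides and using Pick's formula, we get
\[
l(M)\le l(2K)+3b(K)=4i+2b(K)-3.
\]

We show that every lattice point $p\in C\setminus M$ lies on one of the $\rho$ empty lines $\lev_j=2$. Each Hilbert basis element lies in the convex hull of the origin and the two primitive generators of its cone. So $p$ has level $h\ge2$ with respect to some edge of $2K$. If $h\ge3$, use the coordinates of Lemma~\ref{lem:spike}: the edge joins $(0,0)$ and $(2,0)$, and $p=(1,-h)$. Since $i(K)\ge1$, the polygon $2K$ is not contained in the strip $0\le X\le2$. After a reflection, it has a point with $X>2$. Then all non-zero vectors in the normal cone at $(2,0)$ have negative second coordinate. By Lemma~\ref{lem:spike}, the even points of $2K$ satisfy $Y>(h-2)(X-2)-2$, and hence $Y\ge(h-2)(X-2)$ by parity. So $(h-2,-1)$ lies in this normal cone. It is indecomposable there, so it is one of the $v_j$, and $\lev_j(p)=2$.

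Lemma~\ref{lem:lines}, inequality \eqref{eq:coleman} and $i=i(K)+b(K)$ now give
\[
\omega(C)\le l(M)+\rho\le6i+7-b(K)\le6i+4.
\]

\emph{Case 3: $K=2\Delta$.} Here $i=6$, and $M$ is a translate of $7\Delta$. By Lemma~\ref{lem:spike}, all lattice points of $C\setminus M$ lie on the three lines $\lev_j=2$. So $\omega(C)\le36+3<6i+4$.
\end{proof}

The first half of the next proof follows that of \cite[Theorem 1.2]{BS24b}, with lattice points counted in place of area.

\begin{prop}\label{prp:lower}
If $i\ge5$, then $y\ge0$, or one of \textup{(E)} and \textup{(F)} holds.
\end{prop}

\begin{proof}
Let $H:=\conv(P\cap\Z^2)$ and $j:=i-i(H)$, so that $b(H)=b+j$. Pick's formula gives $i(2H)=4i(H)+b+j-3$. Exactly $j$ even points of $\partial(2H)$ lie in $Q^\circ$, and so do their neighbours on $\partial(2H)$. There are at least $j$ such neighbours, and at least $j+1$ if $b,j\ge1$. Hence $y\ge i(H)-1$, and $y\ge i(H)$ if $b,j\ge1$.

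So $y<0$ implies that $i(H)=0$, $b=0$, $H=K$ and $I=3i-3$, and that the interior lattice points of $Q$ are exactly the lattice points of $2K$. Then $Q$ reaches at most lattice distance one beyond each edge of $2K$. Indeed, the triangle spanned by a farther vertex and the edge would contain a lattice point of $Q^\circ$ at distance one.

If $K=2\Delta$, then $Q$ lies in a translate of $7\Delta$, so $x=B\le21$. Otherwise let the interior even points lie in rows $0$ and $2$, with $i_0\ge3$. Then $Q$ lies between rows $-1$ and $3$. This is clear for $i_2\ge2$. For $i_2=1$, we may take $2K=\conv((0,0),(2n,0),(0,2))$ with $n\ge2$, and then $X\ge-1$ and $X+nY\le2n+1$ imply $Y\le3$. Rows $r=0,2$ have exactly $2i_r-1$ interior lattice points, so $\ell(r)\le2i_r$. Therefore
\[
x=B\le\ell(-1)+\ell(3)+8\le\ell(0)+\ell(2)+8\le2i+8.\qedhere
\]
\end{proof}

\begin{con}\label{cns:EF}
We realize all tuples of (E) and (F). For (E), let $p=\lceil i/2\rceil$ and $q=\lfloor i/2\rfloor$. The trapezoid
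\[
-1\le Y\le3,\qquad-1\le X\le2p-1-(p-q)Y
\]
has $i$ interior even points, $b=0$, $I=3i-3$ and $B=2i+8$. It contains
\[
\conv\bigl((0,-1),(2p-1,0),(3q-p-2,3),(-1,2)\bigr),
\]
which has the same interior lattice points and $B=4$. We pass from the trapezoid to this quadrilateral by repeatedly removing one vertex and taking the convex hull of the remaining lattice points. This yields all intermediate values of $B$.

The first two tuples of (F) belong to the triangles
\[
\conv((-1,-1),(6,-1),(-1,6)),\qquad\conv((-1,-2),(4,-2),(-1,3)).
\]
Removing the vertex $(4,-2)$ from the second gives the third. Finally, the triangles $\conv((-2,-2),(4,-2),(-2,4))$ and $\conv((-2,-1),(3,-2),(-1,3))$ have the same ten interior lattice points. On each edge of the first, choose a possibly degenerate lattice segment with non-even endpoints that contains a vertex of the second and $0$, $1$ or $2$ even points. The convex hull of the three segments has invariants $(1,b,10,3)$, and $b$ takes all values up to $6$.
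\end{con}

\section{Triangles and the number of Ehrhart quasipolynomials}\label{sec:triangles}

It remains to treat $B=3$. Then $Q$ is a triangle with primitive edges, its normalized volume is $V=2I+1$, and $b\le1$. Let $T(i)$ be the number of pairs $(b,V)$ that occur for given $i\ge1$. For $0<c<V$ with $\gcd(c(c+1),V)=1$, set
\[
S(c,V):=\Bigl\{(t,j)\in\Z^2\Bigm|0\le j<c,\ \ \frac{jV}c<t<\frac{(j+1)V}{c+1}\Bigr\}.
\]

\begin{prop}\label{prp:triangles}
The pair $(0,V)$ occurs if and only if some $S(c,V)$ has exactly $i$ points congruent to $(1,c+1)$ modulo $2$. The pair $(1,V)$ occurs if and only if some $S(c,V)$ has exactly $i$ points in one of the other three residue classes.
\end{prop}

\begin{proof}
Up to affine unimodular maps, the lattice triangles with primitive edges and $V>1$ are $\conv((0,0),(0,-1),(V,c))$ with $c$ as above. Their interior lattice points form $S(c,V)$. The even points may correspond to any of the four residue classes. The vertices represent the three classes other than that of $(1,c+1)$.
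\end{proof}

We will see below that only $V\le12i+9$ can occur, so this determines $T(i)$ by a finite count.

\begin{prop}\label{prp:T}
We have $T(i)=O(i^{2/3})$, and $T$ is unbounded.
\end{prop}

\begin{proof}
Let $Q$ have $B=3$, height $w$, and vertices at distinct heights $h_1,h_2,h_3$. As $V$ is odd, we may assume that the parity of $h_1$ differs from that of $h_2$ and $h_3$. Set $N:=|h_1-h_2|\,|h_1-h_3|\ge w/2$. The second difference of $\ell\colon\Z\to\R$ equals $V/\prod_{j'\ne j}(h_j-h_{j'})$ at $h_j$ and vanishes elsewhere. These three values sum to zero, so summation by parts gives $\sum_r(-1)^r\ell(r)=\pm V/(2N)$. Moreover $\sum_r\ell(r)=V/2$, and an even row contains $\ell(r)/2+O(1)$ interior even points. Hence
\begin{equation}\label{eq:tri}
8i=V\Bigl(1\pm\frac1N\Bigr)+O(w).
\end{equation}

For the upper bound, let $i$ be large and choose coordinates as in Lemma~\ref{lem:box}. Then $V=O(i)$ and $w=O(\sqrt i)$. The heights are distinct, since a horizontal edge would give $V=w\le4$. If $N\ge i^{1/3}$, then \eqref{eq:tri} gives $V=8i+O(i^{2/3})$. For each $N<i^{1/3}$, it confines $V$ to two intervals of length $O(N)$; note that $N=1$ with the minus sign forces $i=O(1)$. This leaves $O(i^{2/3})$ values of $V$.

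For the second claim, take the triangles $\conv((0,0),(0,-1),(V,c))$ with $V\in[R/2,R]$ prime and $3\le c\le\epsilon R^{1/3}$ odd. Here $N=c$, so $|8i-V|=V/c+O(c)$. For small $\epsilon$ and large $R$, different $c$ thus give different $i\in[1,R]$. Hence $\sum_{i\le R}T(i)$ is at least of order $R^{4/3}/\log R$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:class}]
All tuples of (A) to (F) occur by Propositions~\ref{prp:11}, \ref{prp:12}, \ref{prp:22} and Construction~\ref{cns:EF}.

For $i\ge5$, every half-integral polygon satisfies one of (A) to (F), even if $B=3$. For collinear interior lattice points, this follows from the same three propositions. Otherwise it follows from Propositions~\ref{prp:upper} and~\ref{prp:lower}. Note here that for $(b,x)=(2,0)$, two of the four boundary lattice points of $Q$ are even, so $Q$ has an even vertex and $z\ge3$. In particular, $B=3$ implies $I\le6i+4$, that is, $V\le12i+9$.

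We count the tuples with $B\ge4$. There are $\binom{3i+9}3$ solutions of $b+x+y+z=3i+8$ with $b\ge2$ and $x,y,z\ge0$. Of these, $9i+19$ have $x+z\le1$, equally many have $y+z\le1$, and five have both. Removing also $(b,x,z)=(2,0,2)$ leaves $\binom{3i+9}3-18i-34$ tuples of (A) with $b\ge2$. For $b=1$ and $b=0$, we have $x\ge2$ and $x\ge4$, and we find $\binom{3i+7}2-4$ and $\binom{3i+6}2-6$ tuples. In total:
\[
\begin{array}{c|c|c|c|c}
\text{(A)}&\text{(B)}&\text{(C)}&\text{(D)}&\text{(E), }i\ge4\\\hline
\frac92i^3+45i^2+\frac{227}2i+76&6i+3&1&20i+14&2i+5
\end{array}
\]
The six cases are pairwise disjoint, except for (A) and (D) when $i\le2$. For $i=2$, these share the $19$ tuples with $(b,I)=(0,4)$, or with $(b,I)=(1,5)$ and $x\le11$. For $i=1$, only $(b,I,x)=(2,3,8)$ lies in (D) but not in (A). So for $i=1,2,3,4$, Theorem~\ref{thm:class} lists $258$, $570$, $1039$ and $1673$ tuples.

Proposition~\ref{prp:triangles} provides the following tuples with $B=3$. An entry $V_c$ means that $S(c,V)$ realizes the pair $(b,V)$.
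\[
\begin{array}{cc|l}
i&b&V_c\\\hline
1&0&3_1,5_1,11_2,13_2,19_2,21_4\\
&1&5_1,7_1,11_2,13_2,17_2,19_3\\\hline
2&0&7_1,9_1,17_2,23_2,25_2,31_2\\
&1&9_1,11_1,13_2,17_2,19_2,23_2,25_2,27_4,29_2,31_3\\\hline
3&0&11_1,13_1,19_3,27_4,29_2,35_2,37_2,43_2\\
&1&13_1,15_1,17_2,19_2,21_4,23_2,29_3,31_2,33_4,35_2,37_2,41_2,43_3\\\hline
4&0&15_1,17_1,23_3,25_3,31_{11},33_4,39_4,41_2,47_2,49_2,55_2\\
&1&17_1,19_1,23_2,25_2,27_4,29_2,31_3,33_4,37_4,\\
&&39_4,41_3,43_2,45_7,47_2,49_2,53_2,55_3
\end{array}
\]
Adding these $12$, $16$, $21$ and $28$ tuples, we have realized $270$, $586$, $1060$ and $1701$ Ehrhart quasipolynomials. By \cite[Theorem 1.1]{BS24a}, these are exactly the numbers $E(2,1),\dots,E(2,4)$. So there are no others, and Theorem~\ref{thm:class} is proved.

Summing the counts above gives the formula for $E(2,i)$, where (F) accounts for the extra tuple at $i=6$. A quasipolynomial of size $O(i^{2/3})$ is bounded, so Proposition~\ref{prp:T} gives the claims about $T$. For $i,b\ge2$, the cases (A) to (D) are disjoint and contribute
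\[
\Bigl(\tbinom{3i+9}3-18i-34\Bigr)+(6i-3)+1+(4i+5)=\tfrac92i^3+36i^2+\tfrac{175}2i+53.\qedhere
\]
\end{proof}

\section{The general case}\label{sec:general}

Fix $k\ge2$; all implied constants may depend on $k$. We sort the polygons by the lattice width of $kP$ and show that widths of order $w$ account for about
\[
G(w):=(i/w)^{m+2}\,w^{\tau(k)+d-2}\min(w,i^{1/3})^d=i^{m+2}w^s\min(w,i^{1/3})^d
\]
Ehrhart quasipolynomials. With $\{\cdot\}$ denoting the fractional part, consider the $k$-periodic functions
\[
u_h(t):=\tfrac12-\{ht/k\},\qquad q_r(t):=\{rt/k\}\bigl(1-\{rt/k\}\bigr),
\]
and let $U$ be the real span of the $u_h$. If the edge $e$ of $P$ has lattice length $\lambda_e$ and its primitive outer normal takes the value $h_e/k$ on it, then
\begin{equation}\label{eq:c1}
c_1=\sum_e\lambda_eu_{h_e},
\end{equation}
see for instance \cite[Section 6]{MR19}. We also set $c^-(t):=c_2(t)-c_2(-t)$. The following independence statement is classical.

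\begin{lemma}\label{lem:indep}
The functions $u_h-u_{-h}$ with $1\le h\le d$ are linearly independent, and so are $q_1,\dots,q_m$. Moreover, $\dim U=\tau(k)+d$.
\end{lemma}

\begin{proof}
We have the Fourier expansions
\[
(u_h-u_{-h})(t)=\sum_{n\ge1}\frac{2\sin(2\pi nht/k)}{\pi n},\qquad
q_r(t)=\sum_{n\ge1}\frac{1-\cos(2\pi nrt/k)}{\pi^2n^2}.
\]
So a non-trivial relation gives a $k$-periodic function $g\ne0$ with $\sum_ng(nt)n^{-\nu}=0$ for all $t$. Here $\nu\in\{1,2\}$, and $g$ is odd if $\nu=1$. Choose $t$ with $g(t)\ne0$ and $\gcd(t,k)$ maximal. Then $n\mapsto g(nt)$ is a combination $\sum a_\chi\chi$ of Dirichlet characters modulo $k/\gcd(t,k)$, which are odd if $\nu=1$. The relation at the multiples of $t$ reads $\sum a_\chi L(\nu,\chi)\chi=0$. Since $L(\nu,\chi)\ne0$, this is a contradiction.

Thus $U$ contains the $d$-dimensional space of odd functions. Its even part is spanned by the $u_h+u_{-h}$. These are the indicator functions of the $\tau(k)$ subgroups of $\Z/k\Z$, which are linearly independent.
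\end{proof}

\begin{prop}\label{prp:genupper}
The $k$-rational polygons $P$ with $i\ge1$ interior lattice points, for which $kP$ has lattice width in $[w,2w)$, have $O(G(w))$ distinct Ehrhart quasipolynomials. Such polygons exist only for $w=O(\sqrt i)$.
\end{prop}

\begin{proof}
The area is $O(i)$. In the coordinates of Lemma~\ref{lem:box}, we have $w=O(\sqrt i)$, and $P$ has Euclidean perimeter $O(i/w)$. So $l(tP)=At^2+O(i/w)$ for $1\le t\le2k$, and hence $c_1,c_2=O(i/w)$. All their values lie in $\frac1{2k^2}\Z$.

The non-horizontal edges have total lattice length $O(w)$. By \eqref{eq:c1}, the function $c_1$ lies within distance $O(w)$ of one of at most $k^2$ subspaces of $U$ of dimension at most two. This leaves $O((i/w)^2w^{\dim U-2})$ choices for $c_1$.

By reciprocity, $b(tP)=(c_1(t)+c_1(-t))t+c^-(t)$. The half-open edge $te$ contains $t\lambda_e+O(1)$ lattice points if $k\mid th_e$, and none otherwise. So $c^-$ is bounded by a constant times the number of edges. This number is $O(w)$, and it is $O(A^{1/3})$ by Andrews' theorem \cite{And63}. This leaves $O(\min(w,i^{1/3})^d)$ choices for the odd function $c^-$.

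Given $c^-$, the function $c_2$ is determined by $c_2(1),\dots,c_2(m)$, for which there are $O((i/w)^m)$ choices. Finally, $A$ is determined by $\ehr_P(-1)=i$.
\end{proof}

For the lower bound, we build the two sides separately. The right side controls $c^-$ and the class of $c_1$ modulo the plane $\Pi$ spanned by $u_0$ and $u_1$. The left side controls the remaining parameters and the number of interior lattice points.

\begin{con}\label{cns:general}
Let $\delta>0$ be a small constant, $N:=\delta i$, and let $1\le w\le\sqrt N$ be an integer. Set $D:=\lceil wN^{-1/3}\rceil$ and $S:=\lceil w/D^3\rceil$. Then $D^3\le8w$, and so
\[
w\le SD^3\le9w,\qquad S\le9N/w^2,\qquad SD^2\asymp\min(w,N^{1/3}).
\]
We form a path starting at the origin. Its \emph{short} edges are the vectors $2(p,q)$ for all reduced fractions $k<p/q\le k+S$ with $1\le q\le D$, in decreasing order. They are followed by the \emph{long} edges $2w(j,1)$ for $j=k,\dots,0$. There are $n\asymp SD^2$ short edges. The path has height $H\asymp w$ and horizontal extent at most $(k+S)H=O(N/w)$, with constants independent of $\delta$. Consecutive directions are Farey neighbours, so they form lattice bases.

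To \emph{cut a vertex by $\sigma$} means to replace it by the two points at lattice distance $\sigma$ from it on the adjacent edges. Fix $\mathcal H\subseteq\{2,\dots,k-1\}$ such that the $u_h$ with $h\in\mathcal H$ form a basis of $U/\Pi$. We cut pairwise distinct vertices as follows.
\begin{itemize}
\item For $1\le h\le d$, choose an integer $0\le n_h\le n/d$ and cut $n_h$ upper endpoints of short edges by $1-h/k$.
\item For $h\in\mathcal H$, choose an integer $1\le\nu_h\le w$ and cut one vertex between two long edges by $\nu_h-h/k$.
\end{itemize}
Each cut uses less than half of the adjacent edges. We extend the last, vertical edge by $1/k$ and obtain the graph $X=f(Y)$ of a concave function on $[0,H+1/k]$.

Write $(v)_+=\max(v,0)$. For non-negative integers $a,a_0,\dots,a_m,a_k,a_{k+1}$, set
\[
\varphi(Y):=a-a_0(kY-kH)_+-\sum_{r\in\{1,\dots,m,k,k+1\}}a_r(r-kY)_+.
\]
If $\varphi>0$ on $[0,H+1/k]$, we obtain the $k$-rational polygon
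\[
P:=\{(X,Y)\mid0\le Y\le H+1/k,\ -\varphi(Y)\le X\le f(Y)\}.
\]
\end{con}

\begin{prop}\label{prp:genlower}
Let $\delta$ be small enough in terms of $k$. For each integer $1\le w\le\sqrt{\delta i}$, there are at least a constant times $G(w)$ Ehrhart quasipolynomials of $k$-rational polygons with $i$ interior lattice points and $c_1(0)\asymp i/w$.
\end{prop}

\begin{proof}
Counting along the rows $1,\dots,H$ gives
\[
i(P)=i'+aH-a_{k+1},\qquad i':=\sum_{j=1}^H\bigl(\lceil f(j)\rceil-1\bigr)=O(N).
\]
For small $\delta$ we have $i'\le i/2$ and $4(k+1)H^2\le i$. For each choice of cuts, we take $a:=\lceil(i-i')/H\rceil\asymp i/w$ and $a_{k+1}:=aH-i+i'<H$. Then $(k+1)a_{k+1}\le a/2$. The $m+2$ integers $a_0,\dots,a_m,a_k$ may now be chosen freely in $[0,a/(4k^2)]$. We always have $a/4\le\varphi\le a$ and $i(P)=i$. The lattice perimeter $2c_1(0)$ is of order $i/w$.

Row $j$ of $tP$ contains exactly $t\varphi(j/t)$ lattice points with $X<0$. Summing over $0\le j\le tH+t/k$, the parameters $a$, $-a_r$ for $r\ge1$, and $-a_0$ enter $\ehr_P$ as the coefficients of
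\[
\Bigl(H+\frac1k\Bigr)t^2+(u_0+u_1)t,\qquad
\frac{r^2}{2k}t^2+\frac r2t+\frac k2q_r,\qquad
\frac1{2k}t^2+u_1t-\frac k2q_1
\]
respectively. None of these affects $c^-$ or the class of $c_1$ modulo $\Pi$. The $m+2$ functions belonging to $a_0,\dots,a_m,a_k$ are linearly independent. Indeed, only the first has a non-constant linear coefficient, the functions $q_1,\dots,q_m$ are independent, and $q_k=0$. So each choice of cuts gives about $(i/w)^{m+2}$ distinct quasipolynomials.

A cut by $\sigma\equiv-h/k\bmod1$ removes $\binom{\lceil t\sigma\rceil+1}2$ lattice points from $tP$, where $\lceil t\sigma\rceil=t\sigma+\{ht/k\}$. It therefore adds $u_h-u_{-h}$ to $c^-$, and it adds $\sigma u_h$ to $c_1$ modulo $\Pi$. By Lemma~\ref{lem:indep}, the function $c^-$ determines the $n_h$. Then $c_1$ modulo $\Pi$ determines the $\nu_h$. There are about $n^dw^{\dim U-2}$ choices of the $n_h$ and $\nu_h$, and the claim follows.
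\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
In Proposition~\ref{prp:genlower}, let $w$ run through the powers of a sufficiently large constant. The resulting families have different values of $c_1(0)$, so they are disjoint. As $G(2w)\asymp G(w)$, this and Proposition~\ref{prp:genupper} give
\[
E(k,i)\ \asymp\ \sum_{w=1,2,4,\dots\le\sqrt i}G(w).
\]
The summand is $i^{m+2}w^{s+d}$ for $w\le i^{1/3}$, and $i^{m+2+d/3}w^s$ for $w\ge i^{1/3}$. For $k=2,3,4$ we have $s\le s+d<0$, so the sum has order $i^{m+2}$. For $k=5$ we have $s<s+d=0$, which gives $i^4\log i$. For $k\ge6$ we have $s+d>0$: it equals one for $k=6$, and $d\ge3$, $s\ge-2$ for $k\ge7$. So the range $i^{1/3}\le w\le\sqrt i$ dominates, and the sign of $s$ gives the three cases.
\end{proof}

\end{document}
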